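\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\fp{\mathfrak p}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\End{\operatorname{End}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}

\begin{document}

\title{Drinfeld modules, Frobenius matrices, and endomorphisms of least degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cojocaru and Papikian that a single integral matrix
describes the Frobenius at a prime in the division fields of a Drinfeld module of rank $2$.
The proof applies division with remainder to a non-scalar endomorphism of least degree.
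It does not assume the structure of the endomorphism ring or the properties of the Weil polynomial,
but yields both. As an application, we count the reductions whose endomorphism ring is generated
by the Frobenius, without the Square Sieve and with a smaller error term.
\end{abstract}

\maketitle

\section{Introduction}

A reciprocity law for a family of Galois extensions attaches to each prime some data from which
its Frobenius can be read off in every member of the family. For the cyclotomic fields $\Q(\zeta_n)$,
the datum is the prime itself, to be reduced modulo $n$. For the division fields of an elliptic curve,
it is an integral $2\times2$ matrix, found by Duke and T\'oth \cite{DT}. Cojocaru and Papikian \cite{CP}
found the corresponding matrix for Drinfeld modules of rank $2$, and their theorem is our subject.

Let $A=\F_q[T]$ and $F=\F_q(T)$. For a field $L$ with a homomorphism $\gamma:A\to L$, let $L\{\tau\}$ be
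the ring of polynomials in $\tau$ with the rule $\tau c=c^q\tau$ for $c\in L$. It acts on $\overline L$, with $\tau$ as
the $q$-th power map. A \textbf{Drinfeld module of rank $2$} over $L$ is an $\F_q$-algebra homomorphism
$\psi:A\to L\{\tau\}$, $a\mapsto\psi_a$, with
\[
\psi_T=\gamma(T)+g_1\tau+g_2\tau^2,\qquad g_2\neq0 .
\]
Its \textbf{endomorphism ring} $\End_L(\psi)$ is the centralizer of $\psi_T$ in $L\{\tau\}$.
If $\gamma(a)\neq0$, the kernel $\psi[a]\subset\overline L$ of $\psi_a$ is a free $A/aA$-module of rank $2$,
and it generates the \textbf{division field} $L(\psi[a])$. Thus $\Gal(L(\psi[a])/L)$ embeds in $\GL_2(A/aA)$.

Now let $L=F$, with $\gamma$ the inclusion. A prime $\fp=pA$, with $p$ monic, is of \textbf{good reduction}
if, after conjugating $\psi$ by an element of $F^\times$, the coefficient $g_1$ is integral and $g_2$ is a unit at $\fp$.
Let $\cP_\psi$ be the set of these primes. For $\fp\in\cP_\psi$, reducing the coefficients gives a Drinfeld module
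$\psi\otimes\F_\fp$ over $\F_\fp=A/\fp$. Its endomorphism ring $E_\fp:=\End_{\F_\fp}(\psi\otimes\F_\fp)$
contains $A$ and $\pi_\fp:=\tau^{\deg p}$. The \textbf{Weil polynomial} $P_\fp$ is the characteristic polynomial of
the Frobenius at $\fp$ on $\varprojlim\psi[\ell^n]$, for a prime $\ell\neq p$.

Our main goal is \textit{to prove the following theorem directly from these definitions}.
It is Theorem 1 of \cite{CP}, together with the facts that the statement there presupposes.

\begin{theorem}\label{main}
Let $q$ be odd, let $\psi$ be a Drinfeld module of rank $2$ over $F$, and let $\fp=pA\in\cP_\psi$.
Then $E_\fp$ is commutative and free of rank $2$ over $A$, and there are unique
$a_\fp,b_\fp,\delta_\fp\in A$ and $u_\fp\in\F_q^\times$ such that:
\begin{enumerate}
\item[(a)] $P_\fp(X)=X^2+a_\fp X+u_\fp p$, for every choice of $\ell$;
\item[(b)] $b_\fp$ is monic and $E_\fp/A[\pi]\cong A/b_\fp A$ for either root $\pi$ of $P_\fp$, one of which is $\pi_\fp$;
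\item[(c)] $\delta_\fp$ generates the discriminant ideal of $E_\fp$, and $a_\fp^2-4u_\fp p=b_\fp^2\delta_\fp$.
\end{enumerate}
For every $a\in A$ coprime to $p$, the prime $\fp$ is unramified in $F(\psi[a])$, and its Frobenius is conjugate
in $\GL_2(A/aA)$ to the reduction modulo $a$ of
\[
M_\fp:=\begin{pmatrix}-a_\fp/2&\delta_\fp b_\fp/2\\ b_\fp/2&-a_\fp/2\end{pmatrix}.
\]
\end{theorem}

Let $J_a$ be the subfield of $F(\psi[a])$ fixed by the scalar matrices in the Galois group.
Inspection of $M_\fp$ gives the splitting criteria of \cite{CP}:

\begin{corollary}\label{split}
For $\fp$ and $a$ as above, $\fp$ splits completely in $J_a$ if and only if $a\mid b_\fp$.
It splits completely in $F(\psi[a])$ if and only if $a\mid b_\fp$ and $a\mid a_\fp+2$.
\end{corollary}

Our second goal is \textit{to simplify the analytic application of Theorem \ref{main}} given in \cite[Thm.~6]{CP}. Put
\[
\cB(x):=\#\{\fp\in\cP_\psi:\ \deg p=x,\ E_\fp=A[\pi_\fp]\}.
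\]
For a finite extension $L/F$, let $c_L$ be the degree of its constant field over $\F_q$, and let $c_L(x)$ be
$c_L$ if $c_L\mid x$ and $0$ otherwise. Let $\mu$ be the M\"obius function of $A$.

\begin{theorem}\label{count}
Let $q$ and $\psi$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] If $\End_{\overline F}(\psi)=A$, then for every $\varepsilon>0$
\[
\cB(x)=\sum_{m\ \mathrm{monic}}\frac{\mu(m)c_{J_m}(x)}{[J_m:F]}\cdot\frac{q^x}{x}
+O_{\psi,\varepsilon}\big(q^{(4/5+\varepsilon)x}\big),
\]
and the primes with $E_\fp=A[\pi_\fp]$ have Dirichlet density $\sum_m\mu(m)/[J_m:F]$.
\item[(b)] If $\End_{\overline F}(\psi)$ is an order in a quadratic extension $K/F$, then
\[
\cB(x)=\Big(1-\frac{c_K(x)}2\Big)\frac{q^x}{x}+O_\psi\big(q^{x/2}\big),
\]
and these primes have Dirichlet density $1/2$.
\end{enumerate}
\end{theorem}

The exponent obtained in \cite{CP} for part (a) is $23/24$ in place of $4/5$.
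For the constant in part (b), see Remark \ref{parity}.

The earlier proofs of Theorem \ref{main} begin with the theory of Drinfeld modules over finite fields
\cite{Ge,Yu}, which shows that $E_\fp$ is a quadratic order and gives the shape of $P_\fp$.
They then need the $a$-torsion to be free over $E_\fp/aE_\fp$. For this, Cojocaru and Papikian regard the reduction
as a module of rank $1$ over $E_\fp$ in the sense of Hayes \cite{Ha}. Garai and Papikian \cite[\S4]{GP2} prove, in any rank, that
the Tate module is free when the endomorphism ring is Gorenstein. For elliptic curves, Duke and T\'oth use
Deuring's Lifting Theorem. Centeleghe \cite[\S3]{Ce} avoids it: starting from the quadratic order and Tate's isomorphism,
he notes that a generator of the order is non-scalar modulo $\ell$, and therefore has a cyclic vector.

We borrow the cyclic vector from \cite{Ce}. We also use a standard division argument, by which Garai and Papikian
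\cite[\S3]{GP1} reproved Corollary \ref{split}. What we add is to apply these to
\textit{an element of least degree in $E_\fp\setminus A$}, before anything is known about $E_\fp$.
One short lemma then shows both that this element has a cyclic vector and that it generates $E_\fp$.
As a result, the proof needs no classification of endomorphism algebras, Weil numbers, isogeny theorem, conductors,
Gorenstein rings or liftings. It is complete in Section \ref{sec2}, which uses only linear algebra over $A$
and the isomorphism $\psi[a]\cong(A/aA)^2$ needed to state the theorem.

Section \ref{sec3} concerns only Theorem \ref{count}. We keep the M\"obius inversion and the treatment of the main term from \cite{CP}.
We replace the Square Sieve by the observation that the primes with a given discriminant all divide one non-zero polynomial.
That idea is due to Schoof \cite{Sc} for elliptic curves. Cojocaru and Papikian \cite{CP2} used it to bound $\deg\delta_\fp$ from below,
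obtaining the polynomial from CM-liftings and singular moduli. Here it comes from the usual recursion for the coefficients of an endomorphism.

\section{The Frobenius matrix: Proof of Theorem \ref{main}}\label{sec2}

\subsection{Preliminaries}

Write $k=\F_\fp$, $d=\deg p$, $\phi=\psi\otimes k$, $E=E_\fp$ and $\pi=\tau^d$. Let $t\in k$ be the image of $T$, so that $k=\F_q(t)$.
The degree $\deg_\tau$ is additive on products, so $k\{\tau\}$ has no zero divisors.
We identify $a\in A$ with $\phi_a$. Then $A$ is central in $E$, the constant term of $a$ is $a\bmod p$, and $\deg_\tau a=2\deg a$.
The zero element has degree $-\infty$.

The element $\pi$ is central in $k\{\tau\}$. It does not lie in $A$, because a non-zero element of $A$ with constant term $0$
is divisible by $p$, and so has $\tau$-degree at least $2d$. We may therefore fix
\[
\omega\in E\setminus A\quad\text{of least $\tau$-degree.}
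\]

\begin{lemma}\label{key}
Let $a\in A$ be coprime to $p$. If $e\in E$ kills $\phi[a]$ and $\deg_\tau e<2\deg a+\deg_\tau\omega$, then $e\in A$.
\end{lemma}

\begin{proof}
Divide in $k\{\tau\}$: $e=e'\phi_a+R$ with $\deg_\tau R<2\deg a$. The additive polynomial $R$ vanishes at the $q^{2\deg a}$ points
of $\phi[a]$ and has smaller degree than that, so $R=0$. Then
$(e'\phi_T-\phi_Te')\phi_a=e\phi_T-\phi_Te=0$, so $e'\in E$.
Since $\deg_\tau e'<\deg_\tau\omega$, we have $e'\in A$, and hence $e\in A$.
\end{proof}

\begin{proposition}\label{basis}
\hfill
\begin{enumerate}
\item[(i)] For every $a$ coprime to $p$, the $A/aA$-module $\phi[a]$ has a basis of the form $v,\omega v$.
\item[(ii)] $E=A\oplus A\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\ell$ be a prime factor of $a$. If $\omega$ acted on $\phi[\ell]$ as a scalar $c\in A$, with $\deg c<\deg\ell$,
then Lemma \ref{key} would give $\omega-c\in A$, which is false. Multiplication by $a/\ell$ identifies $\phi[a]/\ell\phi[a]$ with $\phi[\ell]$,
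so this plane contains a non-zero vector that is not an eigenvector of $\omega$.
By the Chinese Remainder Theorem, some $v\in\phi[a]\cong(A/aA)^2$ reduces to such a vector for every $\ell\mid a$.
Then $\det(v,\omega v)$ is a unit of $A/aA$.

(ii) Suppose first that $e\in E$ commutes with $\omega$. Choose $a$ coprime to $p$ with $2\deg a>\deg_\tau e$. By (i),
\[
ev=(r+s\omega)v\quad\text{for some }r,s\in A\text{ with }\deg r,\deg s<\deg a .
\]
The endomorphism $e-r-s\omega$ kills $v$ and commutes with $\omega$, so it kills $\phi[a]$.
By Lemma \ref{key} it lies in $A$. Hence $e\in A+A\omega$.

In particular $\pi=r_0+s_0\omega$ with $r_0,s_0\in A$, and $s_0\neq0$ since $\pi\notin A$. For any $e\in E$ we now have
$s_0(e\omega-\omega e)=e\pi-\pi e=0$. So every $e$ commutes with $\omega$, and $E=A+A\omega$.
Finally, if $r+s\omega=0$, then by (i) every $a$ coprime to $p$ divides $r$ and $s$, so $r=s=0$.
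\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Since $q$ is odd, we can complete the square in the quadratic equation of $\omega$ and write $E=A\oplus A\theta$ with $\theta^2\in A$.
Define $a_\fp,b_\fp,\delta_\fp\in A$ by
\begin{equation}\label{theta}
2\pi=-a_\fp+b_\fp\theta,\qquad\theta^2=\delta_\fp .
\end{equation}
Here $b_\fp\neq0$, and we scale $\theta$ by an element of $\F_q^\times$ to make $b_\fp$ monic.
Multiplication by $\pi$ on $E$ has matrix $M_\fp$ in the basis $1,\theta$.
By Proposition \ref{basis}, the map $e\mapsto ev$ is an isomorphism of $E$-modules $E/aE\to\phi[a]$.
Hence $\pi$ acts on $\phi[a]$ by $M_\fp\bmod a$ in the basis $v,\theta v$.

The polynomial $\psi_a(X)$ has $\fp$-integral coefficients, a unit as leading coefficient, and separable reduction $\phi_a(X)$.
So reduction modulo a prime above $\fp$ is a bijection $\psi[a]\to\phi[a]$. It is $A$-linear and respects the action of the decomposition group.
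Thus inertia acts trivially on $\psi[a]$, and the Frobenius corresponds to the $q^d$-th power map, which is $\pi$.
This proves the assertion about the Frobenius. It remains to check (a)--(c), which clearly determine the invariants uniquely.

(a) Taking $a=\ell^n$ for all $n$, we get $P_\fp(X)=\det(X-M_\fp)=X^2+a_\fp X+\det M_\fp$.
The constant term is a surjective $A$-linear map $E\to k$ that kills $\pi E$.
Let $e\neq0$ be in its kernel, with lowest term $c\tau^i$, $i>0$. The lowest terms in $e\phi_T=\phi_Te$ give $t^{q^i}=t$, so $d\mid i$.
Hence $e=\pi e'$ with $e'\in k\{\tau\}$, and $e'\in E$ because $\pi$ is central.
Therefore the cokernel $E/\pi E$ of $M_\fp$ is $A/pA$. By the theory of elementary divisors, $\det M_\fp=u_\fp p$ with $u_\fp\in\F_q^\times$.

(b) The roots of $P_\fp$ are $(-a_\fp\pm b_\fp\theta)/2$. Each generates the subring $A\oplus Ab_\fp\theta$, and the quotient of $E$ by it is $A/b_\fp A$.

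(c) The discriminant of the basis $1,\theta$ is $4\delta_\fp$, and $4u_\fp p=4\det M_\fp=a_\fp^2-b_\fp^2\delta_\fp$. \qed

\begin{remark}
The parity of $q$ matters only in passing from $\omega$ to $\theta$. For any $q$, write $\omega^2=\alpha+\beta\omega$ and $\pi=r+s\omega$.
The same proof gives the Frobenius matrix
$\left(\begin{smallmatrix}r&s\alpha\\ s&r+s\beta\end{smallmatrix}\right)$, as in \cite[\S4]{GP2}.
\end{remark}

\section{Small endomorphism rings: Proof of Theorem \ref{count}}\label{sec3}

\subsection{Preliminaries}

Implied constants may depend on $q$ and $\psi$. We conjugate $\psi$ so that $g_1,g_2\in A$, and we take $x$ large.
In particular, no prime of degree $x$ divides $g_2$. For such a prime, comparing $\tau$-degrees in $a_\fp\pi=-\pi^2-u_\fp p$
and then using Theorem \ref{main}(c) gives
\begin{equation}\label{size}
\deg a_\fp\leq x/2,\qquad 2\deg b_\fp+\deg\delta_\fp\leq x .
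\end{equation}

We use the Chebotarev Density Theorem in the following form \cite[Prop.~6.4.8]{FJ}. If $L/F$ is a finite Galois extension of genus $g_L$,
then the number of primes of degree $x$ that split completely in $L$ is
\begin{equation}\label{cheb}
\frac{c_L(x)}{[L:F]}\cdot\frac{q^x}{x}+O\Big(q^{x/2}\Big(1+\frac{c_Lg_L}{[L:F]}\Big)\Big).
\end{equation}

For a non-square $\delta\in A$, define $f_i=f_i(\delta)\in F$ by $f_0=1$ and
\begin{equation}\label{rec}
(T^{q^i}-T)f_i=\sum_{j=1}^{\min(2,i)}\Big(g_j\,\delta^{(q^j-1)/2}f_{i-j}^{q^j}-g_j^{q^{i-j}}f_{i-j}\Big)\qquad(i\geq1).
\end{equation}
On comparing coefficients, one sees that \eqref{rec} says precisely that the formal series $\sqrt\delta\sum_if_i\tau^i$ commutes with $\psi_T$.

\begin{proposition}\label{small}
Suppose that $\End_{\overline F}(\psi)=A$ and $0\leq n\leq x-3$. Then there are $O(q^{2n})$ primes $\fp$ of degree $x$ with $\deg\delta_\fp=n$.
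\end{proposition}

\begin{proof}
No $\delta_\fp$ is a square, because $A\oplus A\theta$ has no zero divisors. So it suffices to show that each non-square $\delta$ of degree $n$
equals $\delta_\fp$ for $O(q^n)$ primes of degree $x$.

Put $D_0=1$ and $D_i=(T^{q^i}-T)D_{i-1}^q$, so that $\deg D_i=iq^i$. With $G=\max(\deg g_1,\deg g_2)$, induction in \eqref{rec} gives
\[
D_if_i\in A,\qquad \deg f_i\leq iGq^i+n(q^i-1)/2 .
\]
If $f_{n+1}=f_{n+2}=0$, then all later $f_i$ vanish, and $\psi$ has an endomorphism with constant term $\sqrt\delta\notin A$, contrary to assumption.
So $H:=D_if_i$ is non-zero for some $i\in\{n+1,n+2\}$, and $\deg H\ll(n+1)q^n$.

Now let $\deg p=x$ and $\delta_\fp=\delta$. The endomorphism $\theta=\sum\theta_i\tau^i$ in \eqref{theta} has $\tau$-degree $n$,
and $\theta_0^2=\delta\bmod p$ is non-zero. Since $\theta$ commutes with $\phi_T$, the ratios $\theta_i/\theta_0$ satisfy \eqref{rec} modulo $p$.
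For $0<i<x$ we have $p\nmid T^{q^i}-T$, so $f_i$ is $\fp$-integral and reduces to $\theta_i/\theta_0$.
As $\theta_{n+1}=\theta_{n+2}=0$, it follows that $p\mid H$. But $H$ has at most $(\deg H)/x\ll q^n$ prime factors of degree $x$.
\end{proof}

\subsection{Proof of Part (a) of Theorem \ref{count}}

As in \cite{CP}, the main term requires three published facts about the fields $F_m=F(\psi[m])$.
The index of $\Gal(F_m/F)$ in $\GL_2(A/mA)$ is bounded independently of $m$ \cite[Thm.~0.1]{PR}.
So is $c_{F_m}$ \cite[Rem.~7.1.9]{Go}. The genus of $F_m$ is $O(\#\GL_2(A/mA)\deg m)$ \cite[Cor.~7]{Ga}.
With the Riemann--Hurwitz formula for $F_m/J_m$, they give
\begin{equation}\label{fields}
[J_m:F]\gg q^{3\deg m},\qquad c_{J_m}\ll1,\qquad g_{J_m}\ll[J_m:F](1+\deg m).
\end{equation}

Let $m$ run over monic polynomials, and put $y=3x/10$. We have
\[
\cB(x)=\sum_{\deg p=x}\ \sum_{m\mid b_\fp}\mu(m).
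\]
Restricting to $\deg m\leq y$ changes the inner sum only when $\deg b_\fp>y$. In that case $\deg\delta_\fp<2x/5$ by \eqref{size},
so by Proposition \ref{small} only $O(q^{4x/5})$ primes are affected. For each of them, the change is at most the number of divisors of $b_\fp$,
which is $O_\varepsilon(q^{\varepsilon x})$ by the usual divisor bound.

By Corollary \ref{split}, \eqref{cheb} and \eqref{fields}, the restricted double sum equals
\[
\sum_{\deg m\leq y}\frac{\mu(m)c_{J_m}(x)}{[J_m:F]}\cdot\frac{q^x}{x}+O\big(xq^{x/2+y}\big).
\]
Here $x/2+y=4x/5$, and extending the sum to all $m$ costs $O(q^{x-2y})$ by \eqref{fields}. This proves the formula for $\cB(x)$.

For the density, multiply the formula by $q^{-sx}$, sum over $x$, and let $s\to1^+$. The error terms contribute $O(1)$.
Since $c_{J_m}$ is bounded, we have, uniformly in $m$,
\[
\sum_{x\geq1}c_{J_m}(x)\frac{q^{(1-s)x}}{x}=-\log\big(1-q^{(1-s)c_{J_m}}\big)=-\log\big(1-q^{1-s}\big)+O(1).
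\]
As $\sum_m1/[J_m:F]$ converges, division by $-\log(1-q^{1-s})$ gives the stated limit. \qed

\subsection{Proof of Part (b) of Theorem \ref{count}}

Choose $\eta\in\End_{\overline F}(\psi)$ such that $\eta^2=\delta\in A$ is a non-square. Then $K=F(\sqrt\delta)$ and,
for a suitable choice of the square root, $\eta=\sqrt\delta\sum f_i(\delta)\tau^i$. For $x$ large and $\deg p=x$, reducing modulo a prime above $\fp$ gives
$\bar\eta\in\overline k\{\tau\}$, which commutes with $A$ and satisfies $\bar\eta^2=\delta$.

If $\fp$ splits in $K$, then $\bar\eta\in E=A\oplus A\theta$. The equation $\bar\eta^2=\delta$ forces $\bar\eta\in A\theta$, so $\delta_\fp\mid\delta$.
If moreover $b_\fp=1$, then $4u_\fp p=a_\fp^2-\delta_\fp$. By \eqref{size}, this leaves $O(q^{x/2})$ possibilities for $p$.

If $\fp$ is inert in $K$, then $\pi\bar\eta=-\bar\eta\pi$. So $\bar\eta$ both commutes and anticommutes with $a_\fp\pi=-\pi^2-u_\fp p$,
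which gives $a_\fp=0$. Then $b_\fp^2\mid p$, so $b_\fp=1$.

Thus $\cB(x)$ is the number of inert primes of degree $x$, up to $O(q^{x/2})$. The formula follows from \eqref{cheb} for $L=F$ and $L=K$,
and the density follows as in part (a). \qed

\begin{remark}\label{parity}
The constant in \cite[Thm.~6(b)]{CP} is printed as $c_K(x)/2$. This agrees with ours when $c_K=1$.
When $K=\F_{q^2}(T)$, the inert primes are those of odd degree, and the constant must be $1-c_K(x)/2$. The density is unaffected.
\end{remark}

\end{document}
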